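\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ihd}{I_{h,\Delta}}
\newcommand{\Ehd}{E_{h,\Delta}}
\newcommand{\Ahd}{\mathcal{A}_{h,\Delta}}
\newcommand{\vk}{I^{\mathrm{vK}}_{h,\Delta}}
\newcommand{\gd}{g_\Delta}
\newcommand{\xx}{\hat x\otimes\hat x}
\newcommand{\xp}{\hat x^\bot\otimes\hat x^\bot}

\title[A short proof of the scaling law for a disclination]
{A short proof of the energy scaling law for a single disclination}
\author{Claude}
\date{Autonomous unpublished manuscript}

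\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Olbermann's energy scaling law for a thin
elastic sheet with a single disclination. The lower bound needs only
Wirtinger's inequality, two integrations by parts and the completion of a
square. For a cone of height $\Delta$ and any thickness $h\leq\Delta$, the
minimal energy is shown to be $2\pi\Delta^2h^2(\log(\Delta/h)+c)$ with
$-1/2\leq c\leq 7/6$, both in the geometrically nonlinear plate model and in
the F\"oppl--von K\'arm\'an model. A proof of the scaling law in
three-dimensional elasticity is included for completeness.
\end{abstract}

\section{Introduction}

\subsection{Setup and previous work}
A paper cone is made by cutting a wedge out of a disc and joining the two
edges. The defect at its tip is called a disclination. If the sheet has
thickness $h$, then rounding off the tip on the scale $h$ gives a configuration
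with energy of order $h^2|\log h|$, see \cite{SN}. The problem is to show that
no other shape does better, although the boundary of the sheet is free.

M\"uller and Olbermann \cite{MO} treated radially symmetric configurations in
the von K\'arm\'an approximation. Olbermann removed the symmetry assumption,
first under other simplifying hypotheses \cite{O16} and then in general
\cite{O17}. The lower bound of \cite{O17} matches the upper bound up to an
error of order $h^2\log|\log h|$. Its proof estimates the linearized curvature
$\sum_i\det D^2y_i$ of a deformation $y$ by interpolation. Curvature is then
converted into bending energy by an isoperimetric inequality, which is derived
from the Brouwer degree and the sharp Sobolev inequality in $BV$.

The simplest earlier proof that we know is in Olbermann's paper \cite{O18},
which also reduces the error to $O(h^2)$. It avoids the interpolation. It still
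relies on the very weak form of the Hessian determinant and on the
isoperimetric inequality from \cite{O17}. It also uses a test function whose
Hessian is singular on two circles, and these have to be chosen according to
the deformation.

The proof below needs none of these tools. We keep one entry of the Hessian
in polar coordinates and expand its square. Wirtinger's inequality then bounds
the bending energy from below by a \emph{linear} function of the induced
metric, with bounded and explicit coefficients. Since the membrane energy is
quadratic in the metric, it only remains to complete a square.

\subsection{Statement of results}
Let $B_1$ be the open unit disc in $\R^2$, and fix $0<\Delta<1$. With
$\hat x=x/|x|$ and $\hat x^\bot=(-x_2,x_1)/|x|$, the cone
$x\mapsto\sqrt{1-\Delta^2}\,x+\Delta|x|e_3$ induces the metric
\[
\gd=\id-\Delta^2\,\xp .
\]
For $y\in W^{2,2}(B_1;\R^3)$ we write $g_y=Dy^TDy$ and
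\[
\Ihd(y)=\int_{B_1}\left(|g_y-\gd|^2+h^2|D^2y|^2\right)\d x .
\]
The main result is the following.

\begin{theorem}\label{thm:plate}
For $0<h\leq\Delta<1$, the functional $\Ihd$ has a minimizer in
$W^{2,2}(B_1;\R^3)$, and
\begin{equation}\label{eq:main}
2\pi\Delta^2h^2\left(\log\frac\Delta h-\frac12\right)
\leq\min\Ihd\leq
2\pi\Delta^2h^2\left(\log\frac\Delta h+\frac76\right).
\end{equation}
\end{theorem}

In particular, $\min\Ihd$ lies between $2\pi\Delta^2h^2(|\log h|\pm C)$ with
$C=|\log\Delta|+7/6$. This contains \cite[Theorem 1]{O17}, whose lower bound
has a further term $-\frac32\log|\log h|$ in the bracket. It also gives the
improved bounds on $\min\Ihd$ from \cite{O18}, now with explicit constants.

There are two companion results in \cite{O17}, and we prove them as well. The
first concerns three-dimensional elasticity. Put $\beta=\sqrt{1-\Delta^2}$ and
\[
\Omega_h=\{(r\cos\theta,r\sin\theta,x_3):
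0<r<1,\ |\theta|<\pi\beta,\ |x_3|<h/2\}.
\]
Let $\Ahd$ consist of the maps $Y\in W^{1,2}(\Omega_h;\R^3)$ whose traces on
the faces $\theta=\pm\pi\beta$ agree as functions of $(r,x_3)$. Let
$W:\R^{3\times3}\to[0,\infty)$ be continuous. We assume that $W$ is bounded
from below by a positive multiple of $\dist^2(\cdot,SO(3))$ everywhere, and
from above by such a multiple in a neighborhood of $SO(3)$. Set
\[
\Ehd(Y)=\frac1h\int_{\Omega_h}W(DY)\d x .
\]

\begin{theorem}\label{thm:3d}
There is $C=C(\Delta,W)>0$ such that, for all sufficiently small $h$,
\[
C^{-1}h^2|\log h|\leq\inf_{\Ahd}\Ehd\leq Ch^2|\log h| .
\]
\end{theorem}

We write an infimum where \cite[Theorem 2]{O17} has a minimum, because the
assumptions on $W$ do not imply weak lower semicontinuity.

The second companion result concerns the F\"oppl--von K\'arm\'an energy of
$(u,v)\in W^{1,2}(B_1;\R^2)\times W^{2,2}(B_1)$,
\[
\vk(u,v)=\int_{B_1}\left(\left|2\sym Du+Dv\otimes Dv+\Delta^2\,\xp\right|^2
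+h^2|D^2v|^2\right)\d x .
\]

\begin{theorem}\label{thm:vk}
For $0<h\leq\Delta<1$, the functional $\vk$ has a minimizer, and $\min\vk$
satisfies both bounds in \eqref{eq:main}.
\end{theorem}

This contains \cite[Theorem 3]{O17}, again without the term of order
$h^2\log|\log h|$.

\subsection{Scientific context}
Two ideas in our argument have clear precedents. Testing the strain against a
field generated by a logarithm, and absorbing the error in the membrane energy,
is due to Olbermann \cite{O18}. That Wirtinger's inequality can do the work of
the planar isoperimetric inequality goes back to Hurwitz \cite{Hur}. Our
contribution is the direct passage from the Hessian to the metric in Section
\ref{sec:ineq}, together with a choice of weight that leaves no boundary terms.
Remark \ref{rem:compare} makes the comparison precise.

Kupferman, Maor and Padilla-Garza extended the isoperimetric method to the
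extrinsic bending energy of isometric immersions \cite{KMP25}. In \cite{KMP26}
they gave a much simpler proof of the three-dimensional lower bound, by
applying geometric rigidity to rings of width $h$. Section \ref{sec:3d} is a
condensed variant of their argument, and we claim no new idea there. The same
scaling occurs for flat sheets that are forced into a conical shape by
constraints, see \cite{BKN,CD}. That problem is different, since its reference
metric has no defect.

\subsection{Notation and plan of the paper}
Matrices and tensors carry the Euclidean norm, and $A:B=\sum_{i,j}A_{ij}B_{ij}$.
We write $B_\rho=\{x\in\R^2:|x|<\rho\}$. Polar coordinates on $B_1$ are denoted
by $(r,\varphi)$, and a subscript after a comma is a partial derivative. The
letter $C$ stands for positive constants that depend only on $\Delta$ and $W$.

Section \ref{sec:ineq} contains the key inequality, and Theorem \ref{thm:plate}
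is deduced from it in Section \ref{sec:plate}. Theorems \ref{thm:3d} and
\ref{thm:vk} are proved in Sections \ref{sec:3d} and \ref{sec:vk}.

\section{A Hardy--Rellich type inequality for the induced metric}
\label{sec:ineq}

Recall Wirtinger's inequality: if $b:\R\to\R^n$ is smooth and $2\pi$-periodic
with mean zero, then $\int_0^{2\pi}|b'|^2\geq\int_0^{2\pi}|b|^2$. By Parseval's
identity, this is just the fact that $k^2\geq1$ for integers $k\neq0$.

Given $0<\rho\leq1$, we define
\begin{equation}\label{eq:S}
f(r)=\min\left\{\frac r{\rho^2},\frac1r\right\}-r,\qquad
S=\frac{f(r)}r\,\xx+f'(r)\,\xp .
\end{equation}
The function $f$ is Lipschitz on $[0,1]$, with $f(0)=f(1)=0$ and
$0\leq rf(r)\leq1$. The matrix field $S$ is bounded: its eigenvalues $f/r$ and
$f'$ both equal $\rho^{-2}-1$ for $r<\rho$, and they equal $\pm r^{-2}-1$ for
$r>\rho$.

\begin{lemma}\label{lem:key}
For every $n\geq1$ and $y\in W^{2,2}(B_1;\R^n)$,
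\[
\int_{B_1}|D^2y|^2\d x\geq\int_{B_1}S:(Dy^TDy)\d x .
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $W^{2,2}$, so we may assume that $y$ is smooth on
$\overline{B_1}$. Put
\[
a=Dy\,\hat x=y_{,r},\qquad b=Dy\,\hat x^\bot=\frac{y_{,\varphi}}r,\qquad
p(r)=\int_0^{2\pi}|a|^2\d\varphi,\qquad q(r)=\int_0^{2\pi}|b|^2\d\varphi .
\]
The angular entry of the Hessian is
\[
D^2y(\hat x^\bot,\hat x^\bot)=\frac{y_{,r}}r+\frac{y_{,\varphi\varphi}}{r^2}
=\frac{a+b_{,\varphi}}r .
\]
Since $a_{,\varphi}=(rb)_{,r}=b+rb_{,r}$, an integration by parts in $\varphi$
gives
\[
2\int_0^{2\pi}a\cdot b_{,\varphi}\d\varphi
=-2\int_0^{2\pi}(b+rb_{,r})\cdot b\d\varphi=-2q-rq' .
\]
On each circle, $b$ is the derivative of a periodic function and so has mean
zero. Wirtinger's inequality gives
$\int_0^{2\pi}|b_{,\varphi}|^2\d\varphi\geq q$. Hence
\begin{equation}\label{eq:circle}
r^2\int_0^{2\pi}|D^2y|^2\d\varphi
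\geq\int_0^{2\pi}|a+b_{,\varphi}|^2\d\varphi
\geq p-2q-rq'+q=p-(rq)' .
\end{equation}
We multiply by $f\geq0$ and integrate over $r$. Using first $rf\leq1$, and then
$f(0)=f(1)=0$ to integrate by parts, we obtain
\[
\int_{B_1}|D^2y|^2\d x
\geq\int_0^1 f\,\bigl(p-(rq)'\bigr)\d r
=\int_0^1\left(\frac fr\,p+f'q\right)r\d r
=\int_{B_1}S:(Dy^TDy)\d x .\qedhere
\]
\end{proof}

We shall need three integrals of $S$, which are read off from \eqref{eq:S}:
\begin{align}
\int_{B_1}S:\id\d x&=2\pi\int_0^1(rf)'\d r=0,\label{eq:S1}\\
\int_{B_1}S:(\xp)\d x&=2\pi\int_0^1rf'\d r=-2\pi\int_0^1f\d r
=-2\pi\log\frac1\rho,\label{eq:S2}\\
\int_{B_1}|S|^2\d x&=2\pi\rho^2(\rho^{-2}-1)^2+4\pi\int_\rho^1(r^{-3}+r)\d r
=4\pi(\rho^{-2}-1).\label{eq:S3}
\end{align}

\begin{remark}\label{rem:compare}
The following is not used in the proofs. One has
$p-(rq)'=2\int_{B_r}\sum_i\det D^2y_i\d x$; for scalar functions this formula
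appears in \cite[Section 5]{O17}. Thus \eqref{eq:circle} is a one-sided form of
the estimate that is obtained in \cite{O17,O18} from the degree, the
isoperimetric inequality and Jensen's inequality. Also, $S$ is the cofactor
matrix of $D^2\Phi$ for a radial function $\Phi$ with $\Phi'=f$. Up to sign,
$\Phi$ is a $W^{2,\infty}$ substitute for the truncated logarithm of
\cite{O18}.
\end{remark}

\section{Proof of Theorem \ref{thm:plate}}
\label{sec:plate}

From now on $\rho=h/\Delta\in(0,1]$. For the upper bound we replace the tip of
the cone by a paraboloid. Define $w\in W^{2,\infty}(B_1)$ by
\begin{equation}\label{eq:w}
w(x)=\frac{|x|^2+\rho^2}{2\rho}\quad\text{for }|x|\leq\rho,\qquad
w(x)=|x|\quad\text{for }|x|\geq\rho .
\end{equation}

\begin{lemma}\label{lem:upper}
The map $y=\sqrt{1-\Delta^2}\,x+\Delta we_3$ satisfies
$\Ihd(y)=2\pi\Delta^2h^2\left(\log\frac\Delta h+\frac76\right)$.
\end{lemma}

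\begin{proof}
We have $g_y-\gd=\Delta^2(w_{,r}^2-1)\,\xx$, which vanishes outside $B_\rho$.
Moreover, $|D^2w|^2$ equals $2\rho^{-2}$ inside $B_\rho$ and $r^{-2}$ outside.
Therefore
\begin{align*}
\Ihd(y)&=2\pi\Delta^4\int_0^\rho\left(1-\frac{r^2}{\rho^2}\right)^2r\d r
+2\pi\Delta^2h^2\left(1+\log\frac1\rho\right)\\
&=2\pi\Delta^2h^2\left(\frac16+1+\log\frac\Delta h\right).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plate}]
Lemma \ref{lem:upper} gives the upper bound. For the lower bound, take any
$y\in W^{2,2}(B_1;\R^3)$ and let $\e=g_y-\gd$. Then
$g_y=\id-\Delta^2\,\xp+\e$, so Lemma \ref{lem:key}, \eqref{eq:S1} and
\eqref{eq:S2} yield
\begin{equation}\label{eq:bend}
\int_{B_1}|D^2y|^2\d x\geq2\pi\Delta^2\log\frac1\rho+\int_{B_1}S:\e\d x .
\end{equation}
Pointwise we have $|\e|^2+h^2S:\e\geq-\frac14h^4|S|^2$. With \eqref{eq:S3}, we
conclude that
\begin{equation}\label{eq:square}
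\Ihd(y)\geq2\pi\Delta^2h^2\log\frac1\rho-\frac{\pi h^4}{\rho^2}
=2\pi\Delta^2h^2\left(\log\frac\Delta h-\frac12\right).
\end{equation}

Existence follows from the direct method. The energy controls $D^2y$ and
$|Dy|^2=\operatorname{tr}g_y$ in $L^2$, so a minimizing sequence with mean zero
is bounded in $W^{2,2}$. A subsequence converges weakly in $W^{2,2}$ and
strongly in $W^{1,4}$. Along it, the membrane term converges and the bending
term is lower semicontinuous.
\end{proof}

\section{Three-dimensional elasticity -- Proof of Theorem \ref{thm:3d}}
\label{sec:3d}

As in \cite{O17,KMP26}, we use the geometric rigidity estimate of Friesecke,
James and M\"uller. We need it only on balls, where by scaling the constant
does not depend on the radius.

\begin{theorem}[{\cite[Theorem 3.1]{FJM}}]\label{thm:fjm}
There is a constant $C^*$ such that for every ball $U\subset\R^3$ and every
$Y\in W^{1,2}(U;\R^3)$, some $R\in SO(3)$ satisfies
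\[
\int_U|DY-R|^2\d x\leq C^*\int_U\dist^2(DY,SO(3))\d x .
\]
\end{theorem}

Let $P_\theta$ be the rotation by the angle $\theta$ about $e_3$. In
cylindrical coordinates, with matrices written by columns,
\begin{equation}\label{eq:cyl}
DY=\left(Y_{,r}\,\middle|\,r^{-1}Y_{,\theta}\,\middle|\,Y_{,3}\right)P_\theta^T .
\end{equation}
We abbreviate $\delta=\dist(DY,SO(3))$.

\begin{proof}[Proof of Theorem \ref{thm:3d}]
{\bf Step 1.} Upper bound. The curve
$\gamma(\theta)=(\beta\cos(\theta/\beta),\beta\sin(\theta/\beta),\Delta)$ has
period $2\pi\beta$, and $|\gamma|=|\gamma'|=1$. With $\nu=\gamma\times\gamma'$
we have $(\gamma\,|\,\gamma'\,|\,\nu)\in SO(3)$. Choose a smooth function
$\eta$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$, and set
\[
Y=\eta(r/h)\bigl(r\gamma(\theta)+x_3\nu(\theta)\bigr)\in\Ahd .
\]
By \eqref{eq:cyl}, $|DY|\leq C$ everywhere, and
$\delta\leq|x_3\nu'|/r\leq Ch/r$ for $r>2h$. Our assumptions imply
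$W\leq C\dist^2(\cdot,SO(3))$ on bounded sets. Hence
$\Ehd(Y)\leq Ch^2+Ch^2\int_{2h}^1r^{-1}\d r\leq Ch^2|\log h|$.

\smallskip
{\bf Step 2.} Lower bound. Let $Y\in\Ahd$, and extend it to all $\theta\in\R$
with period $2\pi\beta$. Since the traces agree, this gives a
$W^{1,2}_{\mathrm{loc}}$ map on $(0,1)\times\R\times(-h/2,h/2)$. We equip this
set with the flat metric for which $(r\cos\theta,r\sin\theta,x_3)$ are local
Cartesian coordinates, so that \eqref{eq:cyl} remains valid. In particular,
\begin{equation}\label{eq:hol}
DY(r,\theta+2\pi\beta,x_3)=DY(r,\theta,x_3)\,P^T,\qquad
P:=P_{2\pi\beta}\neq\id,
\end{equation}
and $\delta$ is periodic in $\theta$.

Fix an integer $m$ with $1\leq m\leq h^{-1}-1$. Put $N=13m$ and
$\theta_j=2\pi\beta j/N$ for $j\in\Z$. Let $U_j$ be the ball of radius $h/2$
with center $(r,\theta,x_3)=(mh,\theta_j,0)$. It is isometric to a Euclidean
ball, so Theorem \ref{thm:fjm} provides $R_0,\dots,R_N\in SO(3)$ with
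\[
\int_{U_j}|DY-R_j|^2\d x\leq C^*\int_{U_j}\delta^2\d x .
\]
By \eqref{eq:hol} we may take $R_N=R_0P^T$. Consecutive centers are less than
$h/2$ apart, so $U_j\cap U_{j+1}$ contains a ball of radius $h/4$. Thus
\[
h^3|R_{j+1}-R_j|^2\leq C\int_{U_j\cup U_{j+1}}\delta^2\d x .
\]
On $U_j$ we have $|r-mh|<h/2$ and $|\theta-\theta_j|<1/m$, so no point lies in
more than $C$ of the balls. Let $T_m=\Omega_h\cap\{|r-mh|<h/2\}$. The
Cauchy--Schwarz inequality and the periodicity of $\delta$ give
\[
0<|P-\id|^2=|R_N-R_0|^2\leq N\sum_{j=0}^{N-1}|R_{j+1}-R_j|^2
\leq\frac{Cm}{h^3}\int_{T_m}\delta^2\d x .
\]
The rings $T_m$ are disjoint, and therefore
\[
\Ehd(Y)\geq\frac1{Ch}\sum_m\int_{T_m}\delta^2\d x
\geq\frac{h^2}C\sum_{1\leq m\leq h^{-1}-1}\frac1m\geq\frac{h^2|\log h|}C .
\qedhere
\]
\end{proof}

\section{The F\"oppl--von K\'arm\'an setting -- Proof of Theorem \ref{thm:vk}}
\label{sec:vk}

The only new point is that $S$ does no work on in-plane displacements, which
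generalizes \eqref{eq:S1}.

\begin{lemma}\label{lem:div}
For every $u\in W^{1,2}(B_1;\R^2)$, we have $\int_{B_1}S:Du\d x=0$.
\end{lemma}

\begin{proof}
By density we may take $u$ smooth on $\overline{B_1}$. Write
$u=u_r\hat x+u_\varphi\hat x^\bot$. Then
\[
r\,S:Du=fu_{r,r}+f'(u_r+u_{\varphi,\varphi})
=(fu_r)_{,r}+(f'u_\varphi)_{,\varphi}.
\]
The integral of this with respect to $\mathrm{d}r\d\varphi$ vanishes, because
$f(0)=f(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vk}]
Let $\e=2\sym Du+Dv\otimes Dv+\Delta^2\,\xp$. For $u=-\frac12\Delta^2x$ and
$v=\Delta w$, with $w$ from \eqref{eq:w}, we get
$\e=\Delta^2(w_{,r}^2-1)\,\xx$. The computation in Lemma \ref{lem:upper} then
gives the upper bound.

For arbitrary $(u,v)$, we combine Lemma \ref{lem:key} for $n=1$ with Lemma
\ref{lem:div}, the symmetry of $S$, and \eqref{eq:S2}:
\[
\int_{B_1}|D^2v|^2\d x\geq\int_{B_1}S:(Dv\otimes Dv)\d x
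=2\pi\Delta^2\log\frac1\rho+\int_{B_1}S:\e\d x .
\]
This is the analogue of \eqref{eq:bend}, and the lower bound follows exactly as
in \eqref{eq:square}.

As for existence, the energy is unchanged when $(u,v)$ is replaced by
\[
\left(u+v\,\xi-\tfrac12(\xi\cdot x)\xi,\ v-\xi\cdot x-t\right),
\qquad \xi\in\R^2,\ t\in\R .
\]
Along a minimizing sequence we may thus assume that $v$ and $Dv$ have mean
zero. Then $v$ is bounded in $W^{2,2}$, so $Dv\otimes Dv$ is precompact in
$L^2$ and $\sym Du$ is bounded in $L^2$. By Korn's inequality, $u$ is bounded
in $W^{1,2}$ after subtracting infinitesimal rigid motions. Any weak limit of a
subsequence is a minimizer, by weak lower semicontinuity of the $L^2$ norm.
\end{proof}

\end{document}
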